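\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\oom}{{\bar\omega}}
\newcommand{\sig}{\sigma}

\begin{document}

\title[Stochastic stability with degenerate noise]{Stochastic stability of Lyapunov exponents and Oseledets splittings for operator cocycles with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that (i) the Lyapunov exponents and (ii) the Oseledets projections of an arbitrary semi-invertible cocycle on a separable Banach space are stable under small i.i.d.\ additive noise, which may act in as few as one direction. For noise with finitely many independent coordinates, our condition on the distribution is necessary as well as sufficient. For matrix cocycles with finite exponents, and a class of noise that includes Bernoulli noise, stability is equivalent to stability of the determinant.
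\end{abstract}

\maketitle

\section{Introduction}

The Multiplicative Ergodic Theorem (MET) of Oseledets \cite{Oseledets} supplies a stationary product of matrices with substitutes for eigenvalues and eigenspaces, namely the Lyapunov exponents and the Oseledets spaces. Both exist in the \emph{semi-invertible} setting, where only the base dynamics is invertible \cite{FLQ}, and there the matrices may be replaced by operators on a separable Banach space \cite{GTQ,Lee}. This is the generality needed for transfer operators of driven systems, whose leading Oseledets spaces describe slowly mixing structures. Since the operators are never known exactly, one would like these objects to survive small errors.

Specially chosen small errors can destroy them, both for matrices \cite{Bochi} and for transfer operators \cite{GTQcollapse}. Random errors are less harmful. Building on \cite{Young}, Ledrappier and Young \cite{LY} proved that the exponents of a uniformly invertible matrix cocycle are stable under absolutely continuous noise, and Ochs \cite{Ochs} showed that the Oseledets spaces then converge in probability. Froyland, Gonz\'alez-Tokman and Quas \cite{FGTQ} removed the invertibility assumption, for noise uniformly distributed in the unit ball of matrices. They later treated Hilbert--Schmidt cocycles whose $(i,j)$ entries decay faster than $2^{-(i+j)}$, perturbed by independent Gaussian entries of standard deviation $3^{-(i+j)}\ep$ \cite{FGTQHilbert}. We know of no more general stochastic stability theorem in infinite dimensions that does without a hyperbolicity assumption; for the hyperbolic case see Crimmins \cite{Crimmins}.

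The proofs in \cite{LY,FGTQ,FGTQHilbert} cut an orbit into blocks, and use the noise to carry the expanding directions of one block to those of the next. The noise therefore has to act in many directions, and in infinite dimensions the cocycle has to be matched to it.

In this paper we show that neither requirement is needed. We allow every cocycle to which the semi-invertible MET applies, and the noise may act in arbitrary directions that depend on the base point. We also identify the distributions that work: noise with finitely many independent coordinates leaves all operator cocycles stable if and only if each coordinate leaves all $1\times1$ cocycles stable.

The starting point, taken from \cite{FGTQ}, is that volume growth is measured by polynomials in the noise. In that paper this is used to bound the expected loss of logarithmic volume by a constant per step. We prove instead an inequality of Harnack type. Up to an arbitrarily small error per step, the expected loss is at most a constant times the largest \emph{gain} that a small complex perturbation can produce. Sub-additivity makes the gain small, so the loss is small too.

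\subsection{Statements of the main results}

Let $\sig$ be an invertible ergodic measure-preserving transformation of a Lebesgue probability space $(\Omega,\PP)$, and let $X$ be a separable real Banach space. A \emph{cocycle} is a map $A$ from $\Omega$ to the bounded operators on $X$ that is strongly measurable (each $\om\mapsto A(\om)v$ is measurable) and has $\log^+\|A\|$ integrable. We write $A^{(n)}_\om=A(\sig^{n-1}\om)\cdots A(\om)$. The role of singular values is played by the numbers $a_j(T)=\inf\{\|T-T'\|:\operatorname{rank}T'<j\}$. The Lyapunov exponents, with multiplicity, are the almost sure limits
\[
\mu_j=\lim_{n\to\infty}\tfrac1n\log a_j(A^{(n)}_\om)\in[-\infty,\infty).
\]
When $\mu_j>\mu_{j+1}$, we let $\Pi_j(\om)$ be the projection onto the $j$-dimensional fast space along the slow space (see Section~\ref{sec:prelim}). The Oseledets spaces with finite exponent are the ranges of differences of consecutive projections.

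Let $(S,\nu)$ be another Lebesgue probability space. We give $\bar\Omega=\Omega\times S^\Z$ the measure $\bar\PP=\PP\times\nu^\Z$ and the ergodic transformation $\bar\sig=\sig\times\text{shift}$. For $\oom=(\om,(s_n))$ and $0<\ep\le1$, set
\[
A^\ep(\oom)=A(\om)+\ep\Delta(\om,s_0),
\]
where $\Delta$ is strongly measurable and $\log^+\|\Delta\|$ is integrable. A superscript $\ep$ marks the objects associated with $A^\ep$. Our main example is
\begin{equation}\label{eq:lin}
S=\R^m,\qquad \Delta(\om,t)=t_1B_1(\om)+\dots+t_mB_m(\om),
\end{equation}
where the $B_i$ are arbitrary cocycles. Measures on $\R^m$ are always assumed to satisfy $\int\log^+|t|\,d\nu<\infty$, with $|t|$ the maximum norm.

Write $\log^-x=\max(0,-\log x)$, and let $\|q\|$ be the largest modulus of a coefficient of a complex polynomial $q$. A probability measure $\nu$ on $\R$ is \emph{admissible} if the function $I_\nu(z)=\int\log^-|1+zt|\,d\nu(t)$ of the real variable $z$ satisfies
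\begin{equation}\label{eq:adm}
\lim_{z\to0}I_\nu(z)=0\qquad\text{and}\qquad\sup_z\frac{I_\nu(z)}{\log(2+|z|)}<\infty.
\end{equation}
This holds if $\nu(J)\le C|J|^\alpha$ for some $\alpha>0$ and all intervals $J$. So bounded densities and the Cantor measure are admissible, and they remain so if an atom at $0$ is added. We consider three kinds of noise.
\begin{enumerate}
\item[(N1)] The noise has the form \eqref{eq:lin}, and $\nu$ is a product of admissible measures.
\item[(N2)] The noise has the form \eqref{eq:lin}, $\nu$ has compact support, and for each $j$ the integrals $\int\log^-|q|\,d\nu$ are bounded over polynomials of degree at most $j$ with $\|q\|=1$.
\item[(N3)] For almost every $\om$, and all finite collections $v_i\in X$, $\phi_i\in X^*$, the random vector $(\phi_i(\Delta(\om,\cdot)v_i))_i$ has mean zero and a log-concave, possibly degenerate, distribution.
\end{enumerate}

\begin{thm}\label{thm:main}
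Let $A$ be any cocycle on a separable Banach space, and let the noise satisfy (N1), (N2) or (N3). Then the following hold as $\ep\to0$.
\begin{enumerate}[(I)]
\item (Convergence of Lyapunov exponents) $\mu_j^\ep\to\mu_j$ for every $j$.
\item (Convergence of Oseledets projections) If $\mu_j>\mu_{j+1}$, then $\|\Pi_j^\ep(\oom)-\Pi_j(\om)\|\to0$ in probability.
\end{enumerate}
\end{thm}

Condition (N3) covers all centred Gaussian noise, and the uniform distribution on any symmetric convex body of matrices. So Theorem~\ref{thm:main} contains the main theorems of \cite{FGTQ} and \cite{FGTQHilbert}. The next result shows that (N1) is the exact condition for independent coordinates. It also shows that (N2), which is invariant under translation, is the exact condition for bounded noise with an arbitrary bias.

\begin{thm}\label{thm:sharp}\
\begin{enumerate}[(a)]
\item Let $\nu$ be a probability measure on $\R$. If (I) holds for $a(\om)+\ep t$ for every bounded scalar cocycle $a$, over every base, then $\nu$ is admissible.
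\item Let $\nu$ be a compactly supported probability measure on $\R^m$. Suppose that (I) holds for $A+\ep\sum(t_i-c_i)B_i$ for every $c\in\R^m$ and all bounded matrix cocycles $A,B_1,\dots,B_m$, of every size and over every base. Then $\nu$ satisfies (N2).
\end{enumerate}
\end{thm}

In the counterexamples behind Theorem~\ref{thm:sharp}, the noise makes the determinant too small. When all exponents are finite, this is the only obstruction, even for discrete noise.

\begin{thm}\label{thm:det}
Let $X=\R^d$, suppose that $\mu_d>-\infty$, and let the noise have the form \eqref{eq:lin}. Assume either that no non-zero polynomial of degree less than $d$ vanishes on the support of $\nu$, or that the $t_i$ are independent and non-constant and the $B_i$ have rank at most one. Then (I) and (II) hold if and only if
\begin{equation}\label{eq:det}
\int\log|\det A^\ep|\,d\bar\PP\longrightarrow\int\log|\det A|\,d\PP .
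\end{equation}
\end{thm}

For instance, a cocycle with bounded inverse is stable when independent signs $\pm\ep$ are added to its entries. Also, the Lyapunov exponent of an ergodic Schr\"odinger cocycle is stable when small non-constant i.i.d.\ noise is added to the potential. For quasiperiodic cocycles, this stability problem is raised by Cai, Duarte and Klein \cite{CDK}.

Finally, if a small set of values of $\ep$ is discarded, no randomness is needed at all.

\begin{thm}\label{thm:thin}
Let $A^\ep=\sum_{k\ge0}\ep^kA_k$, where $A_0=A,A_1,\dots$ are cocycles over a common base and $\log^+\sum\|A_k\|$ is integrable. There is a set $\mathcal E\subset(0,\frac12)$ with $\int_{\mathcal E}d\ep/\ep<\infty$ such that (I) and (II) hold as $\ep\to0$ outside $\mathcal E$.
\end{thm}

Two limitations should be stated. For dependent coordinates without a bias, we obtain the necessary condition \eqref{eq:nec} below, but we do not know whether it is sufficient in general. Also, our perturbations are small in operator norm, so the results do not cover Ulam discretizations.

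\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects facts about volume growth. Parts (I) and (II) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:exp} and \ref{sec:spaces}. Theorems~\ref{thm:sharp}, \ref{thm:det} and \ref{thm:thin} are proved in Sections~\ref{sec:sharp}, \ref{sec:det} and \ref{sec:thin}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{GTQconcise}, we measure volumes by determinants. For a bounded operator $T$ between Banach spaces, let $D_0(T)=1$ and
\[
D_j(T)=\sup\big|\det(\phi_a(Tv_b))_{a,b\le j}\big|,\qquad \Xi_j(T)=\log D_j(T),
\]
where the vectors $v_b$ and functionals $\phi_a$ have norm at most $1$. By the Hahn--Banach theorem, enlarging the target space does not change $D_j(T)$. The following facts are standard, and we include their proofs.

\begin{lem}\label{lem:vol}\
\begin{enumerate}[(a)]
\item $D_j(T'T)\le D_j(T')D_j(T)$ and $D_j(T^*)=D_j(T)$.
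\item If $\|T\|,\|T'\|\le K$, then $|D_j(T)-D_j(T')|\le j\,j!\,K^{j-1}\|T-T'\|$.
\item $a_j(T)D_{j-1}(T)\le D_j(T)\le j^2a_j(T)D_{j-1}(T)$.
\item If $\dim F=j$ and $v\in F$, then $D_j(T|_F)\|v\|\le j^2D_{j-1}(T)\|Tv\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that the $Tv_b$ are independent. Take an Auerbach basis $(y_c)$ of their span, with coordinate functionals $(\psi_c)$, all of norm one. Then
\[
\det(\phi_a(T'Tv_b))=\det(\phi_a(T'y_c))\det(\psi_c(Tv_b)).
\]
The statement about adjoints follows from Goldstine's theorem. Part (b) follows by expanding the determinant.

(c) Let $\operatorname{rank}T'<j$. There is a combination $v=\sum c_bv_b$ with $T'v=0$ and $\max|c_b|=c_{b_0}=1$, and it satisfies $\|Tv\|\le j\|T-T'\|$. Replacing $v_{b_0}$ by $v$ and expanding along that column gives the upper bound. For the lower bound, suppose that $G=(\phi_a(Tv_b))_{a,b<j}$ is invertible, and put $T'v=\sum_{a,b<j}(G^{-1})_{ba}\phi_a(Tv)Tv_b$. Schur's formula gives
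\[
\det(\phi_a(Tv_b))_{a,b\le j}=\det G\cdot\phi_j((T-T')v_j).
\]
Hence $|\det G|\,\|T-T'\|\le D_j(T)$.

(d) Let $\|v\|=\|\psi\|=\psi(v)=1$. On $F$, the operator $T-\psi(\cdot)Tv$ has rank less than $j$. So $a_j(T|_F)\le\|Tv\|$, and (c) applies.
\end{proof}

The supremum defining $D_j(A^{(n)}_\om)$ may be taken over a countable set, so it is measurable. By Kingman's theorem,
\[
\tfrac1n\Xi_j(A^{(n)}_\om)\to L_j:=\inf_n\tfrac1n\int\Xi_j(A^{(n)}_\om)\,d\PP\quad\text{almost everywhere.}
\]
Lemma~\ref{lem:vol}(c) and the monotonicity of $a_j$ in $j$ show that the $\mu_j$ exist and that $L_j=\mu_1+\dots+\mu_j$.

We use the semi-invertible MET \cite{GTQ,Lee} in the following form. \emph{If $\mu_j>\mu_{j+1}$, there is a strongly measurable family of bounded rank $j$ projections $\Pi_j(\om)$ such that, almost everywhere,}
\begin{equation}\label{eq:MET}
\Pi_j(\sig\om)A(\om)=A(\om)\Pi_j(\om),\qquad
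\limsup_{n\to\infty}\tfrac1n\log\|A^{(n)}_\om(I-\Pi_j(\om))\|\le\mu_{j+1}.
\end{equation}
The norm bound follows from the bound for individual slow vectors by the uniform boundedness principle. In \cite{Lee} the exponents are defined using $\sup_{\dim F=j}\min_{v\in F,\|v\|=1}\|Tv\|$. By Lemma~\ref{lem:vol}, this lies between $a_j(T)/j^2$ and $a_j(T)$, so the two definitions agree.

Call a family of cocycles $A^\ep$ over the same base as $A$ a \emph{small perturbation} if $\|A^\ep-A\|\to0$ almost everywhere and the functions $\log^+\|A^\ep\|$ have a common integrable majorant. All the families in this paper are small perturbations, once $A$ is lifted to $\bar\Omega$. Fatou's lemma gives
\begin{equation}\label{eq:usc}
\limsup_{\ep\to0}\int\Xi_j(A^{\ep,(n)})\le\int\Xi_j(A^{(n)}),\qquad\text{and hence}\qquad\limsup_{\ep\to0}L_j^\ep\le L_j.
\end{equation}
To prove (I), it therefore suffices to show that
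\begin{equation}\label{eq:lsc}
\liminf_{\ep\to0}L_j^\ep\ge L_j\quad\text{whenever }L_j>-\infty.
\end{equation}
Indeed, subtraction then gives $\mu_j^\ep\to\mu_j$ up to and including the first $j$ with $\mu_j=-\infty$, and monotonicity handles the later indices.

We may complexify $X$, with the norm $\|x+iy\|=\sup_\theta\|x\cos\theta+y\sin\theta\|$. This preserves operator norms and, by multilinearity, multiplies $D_j$ by a factor between $1$ and $4^j$. So it does not change the exponents. In Sections~\ref{sec:exp} and \ref{sec:thin} we work in the complexification.

\section{Convergence of Lyapunov exponents}\label{sec:exp}

Let $b(\om,s)=\sum\|B_i(\om)\|$ in cases (N1) and (N2), and $b(\om,s)=\|\Delta(\om,s)\|$ in case (N3). We write $\E$ for integration over the noise, with $\om$ fixed. The inequality described in the introduction is the following.

\begin{prop}\label{prop:key}
For every $j$ and $\eta>0$ there are $C,R\ge1$ with the following property, for almost every $\om$ and all $n$ and $\ep$. Let $U(s_0,\dots,s_{n-1})$ be an integrable function such that
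\[
\Xi_j\big((A(\sig^{n-1}\om)+W_{n-1})\cdots(A(\om)+W_0)\big)\le U
\]
for all operators $W_i$ with $\|W_i\|\le R\ep\,b(\sig^i\om,s_i)$. Then
\begin{equation}\label{eq:key}
\E\,\Xi_j(A^{\ep,(n)}_\oom)\ge C\,\Xi_j(A^{(n)}_\om)-(C-1)\,\E U-\eta n.
\end{equation}
\end{prop}

We prove this for (N1) and (N2) in Steps 1 and 2, and for (N3) in Step 3. In Step 4 we deduce Theorem~\ref{thm:main}(I).

\begin{step}Estimates for a single noise variable.\end{step}

\begin{lem}\label{lem:one}
Let $\nu$ be admissible, or be as in (N2). For polynomials $q$ of degree at most $j$, the following hold.
\begin{enumerate}[(a)]
\item $\int_{|t|>M}\log^-|q|\,d\nu\to0$ as $M\to\infty$, uniformly over $q$ with $q(0)=1$.
\item For each $M\ge1$ there is $C_1$ such that $\int_{r<|t|\le M}\log^-|q|\,d\nu\le C_1\log(1/r)$ whenever $\|q\|=1$ and $0<r\le\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are immediate under (N2), so let $\nu$ be admissible.

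(a) Write $q(t)=\prod(1+z_lt)$. For real $t$ we have $|1+z_lt|\ge|1+t\operatorname{Re}z_l|$, and this is at least $1$ if $|t|>M$ and $|\operatorname{Re}z_l|\ge2/M$. So the integral is at most $j\sup_{|z|<2/M}I_\nu(z)$.

(b) Write $q(t)=c\prod(t-w_l)$. Since $1=\|q\|\le|c|\prod(1+|w_l|)$,
\[
\log^-|q(t)|\le\sum_l\log^+\frac{1+|w_l|}{|t-w_l|}.
\]
Let $r<|t|\le M$, consider one root $w$, and put $x=\operatorname{Re}w$. If $|w|\ge2M$, its term is at most $\log3$. If $|w|<2M$ and $|x|\le r/2$, it is at most $\log(6M/r)$. In the remaining case it is at most $\log(6M/r)+\log^-|1-t/x|$, and $I_\nu(-1/x)=O(\log(2+2/r))$ by \eqref{eq:adm}.
\end{proof}

\begin{step}A Harnack inequality in many variables.\end{step}

For a polynomial $P=\sum c_\alpha x^\alpha$, let $\|P\|_R=\max|c_\alpha|R^{|\alpha|}$. By Cauchy's estimates, this is at most the supremum of $|P|$ on the polydisc of radius $R$. The point of the next lemma is that $C$ and $R$ do not depend on $n$.

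\begin{lem}\label{lem:harnack}
Fix $j$, $\eta>0$ and finitely many measures as in Lemma~\ref{lem:one}. There are $C,R\ge1$ such that
\begin{equation}\label{eq:harnack}
\E\log|P(x_1,\dots,x_n)|\ge C\log|P(0)|-(C-1)\log\|P\|_R-\eta n
\end{equation}
whenever $x_1,\dots,x_n$ are independent, each has one of the given distributions, and $P$ is a polynomial of degree at most $j$ in each $x_i$ with $P(0)\ne0$.
\end{lem}

\begin{proof}
Variables that are almost surely zero may be deleted. Choose $M\ge1$, $r_0\le\frac12$ and $p>0$ so that, for each of the measures, the integral in Lemma~\ref{lem:one}(a) is at most $\eta/2$ and $\nu(r_0<|t|\le M)\ge p$. Let $C_1$ be as in Lemma~\ref{lem:one}(b), and let $J$ bound the number of monomials of degree at most $j$ in any one $x_i$. Put $C=\max(2,C_1/p)$. Then choose $\delta\in(0,\frac12)$ with $C\log(1-\delta)-(C-1)\log(1+\delta)\ge-\eta/2$, and put
\[
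\beta_0=\delta/(JM^j),\qquad R=\max\big(JM/\delta,\,(r_0\beta_0)^{-2}\big).
\]

Let $\Phi(P)=C\log|P(0)|-(C-1)\log\|P\|_R$. We prove that $\E\log|P|\ge\Phi(P)-\eta n$ by induction on $n$, the case $n=0$ being an equality. Fubini's theorem applies throughout because $\log^+|P|$ is integrable.

Write $x=x_1$, $y=(x_2,\dots,x_n)$ and $P=\sum_\alpha x^\alpha P_\alpha(y)$, so that $\|P_\alpha\|_R\le R^{-|\alpha|}\|P\|_R$. Let
\[
\beta=\max_{\alpha\ne0}|P_\alpha(0)|/|P(0)|,
\]
attained at $\alpha^*$. Put $r=M$ if $\beta\le\beta_0$, and $r=r_0\beta_0/\beta<r_0$ otherwise. Let $H=\Phi(P)-\eta(n-1)$. We split the expectation according to the size of $x$.

\emph{The range $|x|\le r$.} Here
\[
|P(x,0)-P(0)|\le J\beta\max(r,r^j)|P(0)|\le\delta|P(0)|,
\]
and $\|P(x,\cdot)\|_R\le(1+JM/R)\|P\|_R\le(1+\delta)\|P\|_R$. So $\Phi(P(x,\cdot))\ge\Phi(P)-\eta/2$. By the inductive hypothesis for $P(x,\cdot)$, this range contributes at least $\nu(|x|\le r)H-\eta/2$.

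\emph{The range $|x|>M$.} Fix $y$ and apply Lemma~\ref{lem:one}(a) to $P(\cdot,y)/P_0(y)$. The contribution is at least $\nu(|x|>M)\,\E\log|P_0|-\eta/2$. Since $\Phi(P_0)\ge\Phi(P)$, this is at least $\nu(|x|>M)H-\eta/2$.

\emph{The range $r<|x|\le M$.} This is empty unless $\beta>\beta_0$, in which case it has measure $p'\ge p$. Fix $y$ and apply Lemma~\ref{lem:one}(b), noting that $\|P(\cdot,y)\|\ge|P_{\alpha^*}(y)|$. The contribution is at least $p'\,\E\log|P_{\alpha^*}|-C_1\log(1/r)$. Since $(C-1)\log R\ge C\log(1/(r_0\beta_0))$, we have
\[
\Phi(P_{\alpha^*})\ge\Phi(P)+C\log\beta+(C-1)\log R\ge\Phi(P)+C\log(1/r).
\]
By the inductive hypothesis for $P_{\alpha^*}$, the contribution is at least $p'H+(p'C-C_1)\log(1/r)\ge p'H$.

The three contributions add up to at least $H-\eta=\Phi(P)-\eta n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for (N1) and (N2)]
Fix vectors $v_b$ and functionals $\phi_a$ of norm at most $1$, and let
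\begin{equation}\label{eq:P}
P=\det\big(\phi_a(A^{\ep,(n)}_\oom v_b)\big)_{a,b\le j}.
\end{equation}
This is a polynomial of degree at most $j$ in each of $s_0,\dots,s_{n-1}\in\R^m$. It satisfies $\log|P|\le\Xi_j(A^{\ep,(n)}_\oom)$, and $\log\|P\|_R\le U$ by Cauchy's estimates. Apply Lemma~\ref{lem:harnack} with $n$ vector variables in case (N2), and with $nm$ scalar variables and $\eta/m$ in case (N1). Taking the supremum of $|P(0)|$ over the $v_b$ and $\phi_a$ gives \eqref{eq:key}.
\end{proof}

\begin{step}Log-concave noise.\end{step}

The noise may now have infinitely many coordinates. However, a $j\times j$ determinant depends on only boundedly many of them at each time.

\begin{lem}\label{lem:dilate}
There are $C_2,\theta>0$, depending only on $j$, with the following property. Let $G$ be a complex $j\times j$ matrix, and let $Y$ be a random one that is log-concave with mean zero. Then for $0\le\tau\le1$,
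\[
\E\log|\det(G+\tau Y)|\le\E\log|\det(G+Y)|+C_2(1-\tau)^\theta.
\]
\end{lem}

\begin{proof}
Implied constants depend only on $j$. Unless $Y=0$, it is a linear image of a log-concave vector $x\in\R^k$, $1\le k\le2j^2$, with mean zero and identity covariance. The density of such a vector is bounded in terms of $k$ \cite{LV}. Write $\det(G+Y)=q(x)$. The case $q=0$ is trivial, so we may normalize to $\|q\|=1$.

The Remez inequality \cite{BG} states that $\sup_V|f|\le(4k|V|/|V'|)^j\sup_{V'}|f|$ for a real polynomial $f$ of degree at most $j$ and a measurable subset $V'$ of a convex body $V\subset\R^k$. Apply it to the real or imaginary part of $q$, with $V=[-\rho,\rho]^k$ and $\rho\ge1$. It shows that $|q(x)|<y$ has probability $O(\rho^ky^{1/j}+\rho^{-2})$. Taking $\rho=y^{-1/(2jk)}$, we get $\E|q(x)|^{-2\theta}=O(1)$ for some $\theta\in(0,1/j]$.

Now $|q(\tau x)-q(x)|=O((1-\tau)(1+|x|)^j)$ and $\log(1+y)\le y^\theta/\theta$. Hence
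\[
\log|q(\tau x)|\le\log|q(x)|+O\big((1-\tau)^\theta(1+|x|)^{j\theta}|q(x)|^{-\theta}\big),
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:interval}
For each $\tau_0\in(0,1)$ there is $C\ge1$ such that $\frac1{1-\tau_0}\int_{\tau_0}^1u(\tau)\,d\tau\ge Cu(0)$ for every subharmonic function $u$ on $\C$ that is non-positive on $|z|\le2$.
\end{lem}

\begin{proof}
By the Poisson--Jensen formula \cite{Ransford}, on $|z|<2$ we have $-u=h+\int g(\cdot,w)\,d\rho(w)$. Here $h\ge0$ is harmonic, $g$ is the Green function of the disc, and $\rho$ is a positive measure. Harnack's inequality gives $h\le3h(0)$ on $[\tau_0,1]$. It also gives $g(\cdot,w)\le5g(0,w)$ there if $|w|>\frac32$. If $|w|\le\frac32$, the average of $g(\cdot,w)$ over $[\tau_0,1]$ is bounded independently of $w$, while $g(0,w)\ge\log\frac43$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for (N3)]
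Take $R=2$, and choose $\tau_0\in(0,1)$ with $C_2(1-\tau_0)^\theta\le\eta$. Let $P(z)$ be the determinant \eqref{eq:P} with $\ep$ replaced by $z\ep$, and assume that $P(0)\ne0$. The function $u(z)=\E\log|P(z)|$ is subharmonic on $\C$, and $u\le\E U$ on $|z|\le2$.

With the noise at all other times fixed, \eqref{eq:P} depends on $s_i$ as $\det(G+Y)$, where $Y$ is as in Lemma~\ref{lem:dilate}. Dilating the noise at one time after another gives $u(\tau)\le u(1)+\eta n$ for $\tau\in[\tau_0,1]$. So Lemma~\ref{lem:interval}, applied to $u-\E U$, yields
\[
u(1)\ge Cu(0)-(C-1)\E U-\eta n.
\]
We conclude by taking the supremum over the $v_b$ and $\phi_a$.
\end{proof}

\begin{step}Passing to the exponents.\end{step}

\begin{proof}[Proof of Theorem~\ref{thm:main}(I)]
Let $L_j>-\infty$ and $\eta>0$, and take $C$ and $R$ from Proposition~\ref{prop:key}. For $N\ge1$ and $0<r\le1$, put
\[
K=\prod_{i<N}\big(1+\|A(\sig^i\om)\|+b(\sig^i\om,s_i)\big),\qquad
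g_{N,r}(\oom)=\log\big(D_j(A^{(N)}_\om)+j\,j!\,NrK^j\big).
\]
This function is integrable, and decreases to $\Xi_j(A^{(N)}_\om)$ as $r\to0$. Perturbations with $\|W_i\|\le r\,b(\sig^i\om,s_i)$ change a product of length $N$ by at most $NrK$. By Lemma~\ref{lem:vol}(b), the perturbed product has $\Xi_j\le g_{N,r}$.

So for $n=kN$ and $\ep\le1/R$, sub-additivity allows us to take $U=\sum_{l<k}g_{N,R\ep}\circ\bar\sig^{lN}$. Integrating \eqref{eq:key}, dividing by $n$ and letting $k\to\infty$, we get
\[
L_j^\ep\ge CL_j-\frac{C-1}N\int g_{N,R\ep}\,d\bar\PP-\eta.
\]
Letting $\ep\to0$ and then $N\to\infty$ gives $\liminf L_j^\ep\ge L_j-\eta$. This proves \eqref{eq:lsc}.
\end{proof}

\section{Convergence of Oseledets spaces}\label{sec:spaces}

Theorem~\ref{thm:main}(II) follows from the next proposition, which makes no reference to noise. For matrices, results of this kind are due to Ochs \cite{Ochs} and to Backes and Poletti \cite{BP}. We use the idea, found in \cite{FGTQHilbert}, that a misplaced fast space would cause a loss of expected volume growth.

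\begin{prop}\label{prop:spaces}
Let $A^\ep$ be a small perturbation of $A$. If (I) holds along a sequence $\ep\to0$, then so does (II).
\end{prop}

In this section we denote the common base by $(\Omega,\PP,\sig)$. Fix $j$ with $\mu_j>\mu_{j+1}$ and write $\Pi=\Pi_j$. Let $F(\om)$ be the range of $\Pi(\om)$, and let $G(\om)\subset X^*$ be the range of $\Pi(\om)^*$.

\begin{lem}\label{lem:restrict}
For each $N$, the functions $\Xi_j(A^{(N)}_\om|_{F(\om)})$ and $\Xi_j(A^{(N)*}_\om|_{G(\sig^N\om)})$ have integral at least $NL_j$.
\end{lem}

\begin{proof}
Call these functions $f_N$ and $f_N^*$. They are measurable, since the suprema may be taken over normalized vectors $\Pi v$ and functionals $\phi\circ\Pi$, with $v$ and $\phi$ in fixed countable sets. By equivariance, both sequences are sub-additive. By Kingman's theorem, it suffices to show that their growth rates are at least $L_j$.

For $k\le j$, the numbers $a_k(A^{(n)}_\om)$ and $a_k(A^{(n)}_\om\Pi(\om))$ differ by at most $\|A^{(n)}_\om(I-\Pi(\om))\|$. So \eqref{eq:MET} and Lemma~\ref{lem:vol}(c) give $\frac1n\Xi_j(A^{(n)}_\om\Pi(\om))\to L_j$. Since $A^{(n)}_\om\Pi(\om)=\Pi(\sig^n\om)A^{(n)}_\om$, Lemma~\ref{lem:vol}(a) gives
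\[
\Xi_j(A^{(n)}_\om\Pi(\om))\le\min\big(f_n(\om)+\Xi_j(\Pi(\om)),\ f_n^*(\om)+\Xi_j(\Pi(\sig^n\om))\big).
\]
After division by $n$, the terms involving only $\Pi$ tend to $0$ in probability.
\end{proof}

\begin{lem}\label{lem:proj}
Let $\Pi$ and $\Pi'$ be bounded projections of rank $j$, and let $10\delta\|\Pi\|\le1$. Suppose that $\|(I-\Pi)w\|\le\delta\|w\|$ on the range of $\Pi'$, and that $\|\psi\circ(I-\Pi)\|\le\delta\|\psi\|$ on the range of $\Pi'^*$. Then $\|\Pi'-\Pi\|\le10\delta\|\Pi\|^2$.
\end{lem}

\begin{proof}
The second hypothesis gives $\|\Pi'(I-\Pi)\|\le\delta\|\Pi'\|$. By the first, and the equality of the ranks, each $f$ in the range of $\Pi$ equals $\Pi w$ for some $w$ in the range of $\Pi'$ with $\|w\|\le2\|f\|$. Then $(I-\Pi')f=-(I-\Pi')(I-\Pi)w$ has norm at most $4\delta\|\Pi'\|\|f\|$. Since $\Pi'-\Pi=\Pi'(I-\Pi)-(I-\Pi')\Pi$, we get
\[
\|\Pi'-\Pi\|\le5\delta\|\Pi\|\|\Pi'\|\le5\delta\|\Pi\|^2+\tfrac12\|\Pi'-\Pi\|.\qedhere
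\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spaces}]
Let $0<\chi<1$, and choose $\gamma>0$ with $\mu_{j+1}<\mu_j-3\gamma$. For large $N$, the operator $T=A^{(N)}_\om$ satisfies
\begin{equation}\label{eq:good}
\begin{gathered}
D_j(T)>j^2e^{N(\mu_j-\gamma)}D_{j-1}(T),\\
\|T(I-\Pi(\om))\|<e^{N(\mu_j-3\gamma)},\qquad\|(I-\Pi(\sig^N\om))T\|<e^{N(\mu_j-3\gamma)}
\end{gathered}
\end{equation}
outside a set of measure $\chi$. Fix such an $N$, also so large that $\int\Xi_j(A^{(N)})<N(L_j+\chi\gamma)$, and that $\delta=e^{-\gamma N}$ satisfies $10\delta\|\Pi\|^2<\chi$ outside a set of measure $\chi$.

Now let $T=A^{\ep,(N)}_\om$ with $\ep$ small. Then $\mu^\ep_j>\mu^\ep_{j+1}$. The conditions \eqref{eq:good} are open, so they hold outside a set of measure $2\chi$. The functions
\[
\Xi_j(T)-\Xi_j(T|_{F^\ep(\om)})\qquad\text{and}\qquad\Xi_j(T)-\Xi_j(T^*|_{G^\ep(\sig^N\om)})
\]
are non-negative. By \eqref{eq:usc}, (I) and Lemma~\ref{lem:restrict} for $A^\ep$, their integrals are at most $\chi\gamma N$. So each is at most $\gamma N$ outside a set of measure $\chi$. Where all these bounds hold, Lemma~\ref{lem:vol}(d) gives
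\[
\|Tv\|\ge e^{N(\mu_j-2\gamma)}\|v\|\ \text{ on }F^\ep(\om),\qquad
\|T^*\phi\|\ge e^{N(\mu_j-2\gamma)}\|\phi\|\ \text{ on }G^\ep(\sig^N\om).
\]
In particular $TF^\ep(\om)=F^\ep(\sig^N\om)$ and $T^*G^\ep(\sig^N\om)=G^\ep(\om)$. Comparing with \eqref{eq:good}, we see that $\Pi'=\Pi^\ep$ satisfies the first hypothesis of Lemma~\ref{lem:proj} at $\sig^N\om$ and the second at $\om$, outside a set of measure $4\chi$. By invariance of $\PP$, both hold at $\om$ outside a set of measure $8\chi$. Hence $\PP(\|\Pi^\ep-\Pi\|>\chi)\le9\chi$.
\end{proof}

\section{Necessity of the conditions on the noise}\label{sec:sharp}

Both parts of Theorem~\ref{thm:sharp} rest on one construction. Suppose that for $k\ge1$ we have real numbers $z_k$, bounded away from $0$, and a bounded family of $d\times d$ matrices $B_{k,i}$, such that
\begin{equation}\label{eq:bad}
\int\log^-\Big|\det\Big(I+z_k\sum_it_iB_{k,i}\Big)\Big|\,d\nu(t)\ge8^k\log(2+|z_k|).
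\end{equation}
In a non-atomic base, choose disjoint sets $\Omega_k$ of measure $2^{-k-1}/\log(2+|z_k|)$, and let $\ep_k=e^{-k}$. Put $A=(\ep_k/z_k)I$ and $B_i=B_{k,i}$ on $\Omega_k$, and $A=B_i=I$ elsewhere. These cocycles are bounded and $\log|\det A|$ is integrable, so $L_d$ is finite.

For large $k$ we have $|\det A|\le1$ on $\Omega_k$. So \eqref{eq:bad} gives $\int\log^-|\det A^{\ep_k}|\,d\bar\PP\ge4^k/2$, while the integrals of $\log^+|\det A^{\ep_k}|$ stay bounded. Thus $L_d^{\ep_k}\to-\infty$, and (I) fails.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) The constant cocycles $a=\pm1$ give $\int\log|1+zt|\,d\nu\to0$ as $z\to0$. The integral of the positive part tends to $0$ by dominated convergence, so $I_\nu(z)\to0$. If the second condition in \eqref{eq:adm} failed, we would have \eqref{eq:bad} with $d=1$ and $B_{k,1}=1$. The $z_k$ would be bounded away from $0$ by the first condition, so the construction would contradict the hypothesis.

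(b) We first write a real polynomial $q$ of degree at most $j$, with $q(0)=1$, as a determinant, in the manner of Valiant \cite{Valiant}. Index coordinates by the multi-indices $\alpha$ with $|\alpha|<j$. Let $\mathbf m(t)$ be the column $(t^\alpha)$, and let $\mathbf e=\mathbf m(0)$. For each $\alpha\ne0$, choose a factorization $t^\alpha=t_it^{\alpha'}$. Let $K(t)$ have entries $1$ on the diagonal, $-t_i$ in these positions $(\alpha,\alpha')$, and $0$ elsewhere. Then $\det K(t)=1$ and $K(t)\mathbf m(t)=\mathbf e$. Write $q=1+\ell(t)\mathbf m(t)$, where the row $\ell(t)$ is linear in $t$ with coefficients bounded by $\|q\|$. Then
\[
q(t)=\det(K(t)+\mathbf e\,\ell(t))=\det\Big(I+\|q\|\sum_it_iB_i\Big),
\]
where the size and norm of the $B_i$ are bounded in terms of $j$ and $m$. Since $\|q\|\ge1$, the construction shows that stability with $c=0$ forces
\begin{equation}\label{eq:nec}
\int\log^-|q|\,d\nu\le C_j\log(2+\|q\|)\qquad\text{for real $q$ with $\deg q\le j$ and $q(0)=1$}.
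\end{equation}

By hypothesis, the same holds for every translate of $\nu$. Choose a finite set of points on which no non-zero polynomial of degree at most $j$ vanishes identically. There is $\delta>0$ such that each such polynomial with $\|q\|=1$ has $|q(c)|\ge\delta$ at one of these points $c$. Applying \eqref{eq:nec} to $q(c+\cdot)/q(c)$ and the law of $t-c$ gives (N2) for real polynomials. The complex case follows by taking real and imaginary parts.
\end{proof}

\section{Matrix cocycles with finite exponents}\label{sec:det}

Lemma~\ref{lem:harnack} fails for noise with an atom away from $0$. Here we use blocks of length proportional to $|\log\ep|$, as in \cite{LY}. The following lemma allows the constant of proportionality to be arbitrarily large.

\begin{lem}\label{lem:schwarz}
Let $T^z$ be a polynomial in $z$ whose coefficients are matrix cocycles, and suppose that $T^0$ has finite top exponent $\lambda$. If $n\to\infty$ and $n\le K|\log\ep|$ for a constant $K$, then
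\[
\|T^{\ep,(n)}-T^{0,(n)}\|\big/\|T^{0,(n)}\|\to0\quad\text{in probability as $\ep\to0$.}
\]
\end{lem}

\begin{proof}
The sequence $U_n=\log\max_{|z|\le r}\|T^{z,(n)}\|$, with $z$ complex, is sub-additive. Given $\delta>0$, monotone convergence at one large length gives $r>0$ with $\lim\frac1n\int U_n<\lambda+\delta$. So for large $n$, the non-negative function $U_n-\log\|T^{0,(n)}\|$ has integral at most $\delta n$. It is therefore at most $\frac12|\log\ep|$ outside a set of measure $2\delta K$. Off that set, the Schwarz lemma gives
\[
\|T^{\ep,(n)}-T^{0,(n)}\|\le2(\ep/r)e^{U_n}\le(2\sqrt\ep/r)\|T^{0,(n)}\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Condition \eqref{eq:det} says that $L_d^\ep\to L_d$, so it is necessary. Assume it, and let $\ep\to0$ along a sequence. By Scheff\'e's lemma, $\log^-|\det A^\ep|$ converges in $L^1$. So, omitting finitely many terms, the functions
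\[
g^\ep:=\log^+\|(A^\ep)^{-1}\|\le(d-1)\log^+\|A^\ep\|+\log^-|\det A^\ep|
\]
are uniformly integrable.

By Proposition~\ref{prop:spaces}, it suffices to prove \eqref{eq:lsc}. The sequence $(L_j^\ep)_j$ is concave, and $(L_j)_j$ is affine between gaps in the spectrum. So we need only consider $j<d$ with $\mu_j>\mu_{j+1}$.

\setcounter{step}{0}
\begin{step}Discarding the directions that the noise cannot expand.\end{step}

On the $j$th exterior power, write
\[
T^\ep=\Lambda^jA^\ep=\sum_\alpha\ep^{|\alpha|}t^\alpha T_\alpha(\om).
\]
Under the first hypothesis the sum is over $|\alpha|\le j$. Under the second, only square-free monomials occur. In both cases the monomials are linearly independent as random variables.

The cocycle $T^0=T_0$ is invertible and has a simple top exponent $\lambda=L_j$. Let $\xi(\om)$ be a unit vector spanning its fast line, and let $\phi(\om)$ be a unit functional that vanishes on its slow hyperplane. Let $Z_k(\om)$ be the span of the functionals
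\[
\phi(\sig^k\om)T_{\alpha_{k-1}}(\sig^{k-1}\om)\cdots T_{\alpha_0}(\om).
\]
By equivariance of $\phi$, these spaces increase with $k$, to a limit $Z(\om)$. We have $Z(\sig\om)T_\alpha(\om)\subset Z(\om)$ for each $\alpha$. Since $T_0$ is invertible, ergodicity shows that $\dim Z$ is constant.

As in the theory of Furstenberg and Kifer \cite{FK}, we pass to a quotient. Divide by the annihilator of $Z(\om)$, and choose measurable orthonormal bases. This does not increase the norm of $T^\ep$, the norm of its inverse, or its top exponent. Since $\phi$ descends to the quotient, $\lambda$ remains a simple top exponent of $T^0$. We keep the same notation, renormalizing $\xi$. Now $Z(\om)$ is the whole dual space.

Fix $\chi>0$. There are $k$, $\rho>0$ and a set $\Omega_0$ of measure at least $1-\chi$ with the following property. If $\om\in\Omega_0$, $\|v\|=1$ and the functional $\ell$ is within $\rho$ of $\pm\phi(\sig^k\om)$, then $|\ell\,T_{\alpha_{k-1}}\cdots T_{\alpha_0}v|\ge\rho$ for some indices $\alpha_0,\dots,\alpha_{k-1}$. Hence $\ell\,T^{\ep,(k)}v$, as a polynomial in the noise, has a coefficient of modulus at least $\rho\ep^{jk}$.

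By linear independence and compactness, there is $c\in(0,1)$ such that any combination of these monomials with largest coefficient $1$ exceeds $c$ in modulus with probability at least $c$. So for $\om$, $\ell$ and $v$ as above, the event
\begin{equation}\label{eq:trial}
|\ell\,T^{\ep,(k)}_\oom v|\ge c\rho\,\ep^{jk}
\end{equation}
has probability at least $c$ over $s_0,\dots,s_{k-1}$. Choose $\kappa>0$ with $\PP(|\phi(\om)\xi(\om)|<2\kappa)\le c\chi$. Call a unit vector $v$ \emph{aligned} at $\om$ if $|\phi(\om)v|\ge\kappa$.

\begin{step}Good blocks.\end{step}

Let $N=\lceil K|\log\ep|\rceil$ and $n=k+N$. Write $Q=T^{\ep,(n)}_\oom$ and $Q'=T^{\ep,(N)}_{\bar\sig^k\oom}$, so that $Q=Q'T^{\ep,(k)}_\oom$. Apply the MET to $T^0$, and Lemma~\ref{lem:schwarz} to $T^z$ and $\Lambda^2T^z$ (the latter is not needed if the quotient is a line). If $K$ is a large enough constant, the following hold with probability $1-o(1)$ as $\ep\to0$:
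\begin{enumerate}[(a)]
\item $Q/\|Q\|$ is within $o(1)$ of $\pm\xi(\sig^n\om)\otimes\phi(\om)$, and $\|Q\|\ge e^{n(\lambda-\chi)}$;
\item $Q'/\|Q'\|$ is within $o(1)$ of $\pm\xi(\sig^n\om)\otimes\phi(\sig^k\om)$;
\item $a_2(Q')\le\ep^{jk+1}\|Q'\|$ and $\|T^{\ep,(k)}_\oom\|\le\ep^{-1/2}$.
\end{enumerate}
We then call the block \emph{good}. Let $\|Q'\|\,u\otimes\ell$ be the leading term of a measurably chosen singular value decomposition of $Q'$. On a good block, $u$ and $\ell$ are within $o(1)$ of $\pm\xi(\sig^n\om)$ and $\pm\phi(\sig^k\om)$.

Let $v$ be a unit vector and let the block be good. If $v$ is aligned, then (a) shows that the direction of $Qv$ is within $o(1)$ of $\pm\xi(\sig^n\om)$, and that $\log\|Qv\|\ge n(\lambda-2\chi)$ for small $\ep$. If $v$ satisfies \eqref{eq:trial}, the same conclusion about the direction holds, because (c) gives
\[
Qv/\|Q'\|=(\ell\,T^{\ep,(k)}_\oom v)\,u+O(\ep^{jk+1/2}).
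\]

\begin{step}Iteration.\end{step}

Fix a unit vector $v_0$ and let $v_i$ be the normalization of $T^{\ep,(in)}_\oom v_0$. Let $p_i$ be the probability that $v_i$ is not aligned at $\sig^{in}\om$. Consider the block starting at time $in$. Neither $v_i$ nor the functional $\ell$ of this block depends on the first $k$ noise variables of the block. So the probability that $v_i$ is not aligned but satisfies \eqref{eq:trial} for this block is at least $c(p_i-\chi-o(1))$. By Step 2 and the choice of $\kappa$,
\[
p_{i+1}\le(1-c)p_i+2c\chi+o(1),
\]
uniformly in $i$. Hence $\limsup_ip_i\le3\chi$ for small $\ep$.

For large $i$, the logarithmic growth of $v_i$ over its block is therefore at least $n(\lambda-2\chi)$ outside an event of probability $4\chi$. It is always at least $-j\sum_{l<n}g^\ep\circ\bar\sig^{in+l}$. Integrating and averaging over $i$, we obtain
\[
L_j^\ep\ge\lambda-2\chi-4\chi|\lambda-2\chi|-j\sup_{\bar\PP(E)\le4\chi}\int_Eg^\ep\,d\bar\PP
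\]
for small $\ep$. Since $\chi$ is arbitrary and the $g^\ep$ are uniformly integrable, \eqref{eq:lsc} follows.
\end{proof}

If $\nu$ has compact support, then \eqref{eq:nec} implies \eqref{eq:det}: apply it to $q(t)=\det(I+\ep\sum t_iA^{-1}B_i)$ and use dominated convergence in $\om$. So among compactly supported measures whose support lies in no algebraic hypersurface, \eqref{eq:nec} characterizes those that leave all matrix cocycles with finite exponents stable.

\section{Arbitrary analytic perturbations}\label{sec:thin}

The proof of Theorem~\ref{thm:thin} combines Proposition~\ref{prop:spaces} with classical potential theory. The subharmonicity of Lyapunov exponents goes back to Herman \cite{Herman} and to Craig and Simon \cite{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $L_j>-\infty$, and allow complex parameters $|z|<1$. The function $\Xi_j(A^{z,(n)}_\om)$ is continuous in $z$ with values in $[-\infty,\infty)$. It is a supremum of logarithms of moduli of holomorphic functions, so it is subharmonic. By the theorems of Fatou and Fubini, so is its integral over $\om$. Dividing by $n$ and taking the decreasing limit along $n=2^k$, we see that $u(z)=L_j^z$ is subharmonic.

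On $|z|<\frac34$, the Riesz decomposition \cite{Ransford} gives $u(z)=h(z)+\int\log|z-w|\,d\rho(w)$, with $h$ harmonic and $\rho$ a finite positive measure. Since $u(0)$ is finite, $\log|w|$ is $\rho$-integrable. So for $0<\ep<\frac12$,
\[
u(0)-u(\ep)\le C\ep+\int\log^-\big|1-\ep/|w|\big|\,d\rho(w).
\]
The integral $\int_0^\infty\log^-|1-\ep/|w||\,d\ep/\ep$ is finite and independent of $w$. Therefore
\[
\int_0^{1/2}(L_j-L_j^\ep)^+\,\frac{d\ep}\ep<\infty.
\]
Each set $\mathcal E_{j,k}=\{\ep<\frac12:L_j-L_j^\ep>1/k\}$ thus has finite measure for $d\ep/\ep$. Choose $r_{j,k}>0$ so that $\mathcal E_{j,k}\cap(0,r_{j,k})$ has measure at most $2^{-j-k}$, and let $\mathcal E$ be the union of these sets. Then \eqref{eq:lsc} holds as $\ep\to0$ outside $\mathcal E$. This gives (I), and Proposition~\ref{prop:spaces} gives (II).
\end{proof}

\end{document}
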